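# Frozen helicity domains of arbitrary shape in locally coupled phase oscillators with repulsive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of repulsively coupled Kuramoto oscillators on the triangular lattice show helicity domains that stop coarsening at strong coupling [arXiv:1009.6004]. We prove that such frozen states exist and that their shapes can be prescribed. For $N$ oscillators with Gaussian frequencies and coupling $K\ge C\ln^3N$, with high probability every pattern drawn at resolution $C\ln^2N$ is the helicity pattern of a linearly stable, frequency-entrained state. For $K\ge C\ln^2N$ there are at least $\exp(N/C\ln^2N)$ such states. The same patterns are stable for identical oscillators, so freezing needs no disorder. The mechanism is the pinning of domain-wall corners by the lattice, which we derive from an exact energy inequality.

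## I. INTRODUCTION

Oscillators that inhibit one another prefer opposite phases. On a triangular lattice this preference is frustrated, and the best compromise is a $2\pi/3$ pattern with one of two helicities. Motivated by arrays of Belousov–Zhabotinsky droplets, Giver, Jabeen and Chakraborty [1] simulated the repulsive Kuramoto model on a $64\times64$ triangular lattice. They found helicity domains that coarsen at moderate coupling and freeze at strong coupling, and they attributed the freezing to frequency entrainment.

For identical frequencies the model is the gradient flow of the antiferromagnetic XY model [2]. Korshunov and Uimin [3] found the rule relating the ground states on the two sides of a straight wall, and Korshunov [4] described kinks carrying fractional vortices. Bach, Cicalese, Kreutz and Orlando [5] proved that the energy converges to an anisotropic perimeter of the domains. That limit does not decide whether a closed domain can be stable.

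Multistability has also been studied directly. Ionita et al. [6] constructed stable plane waves on this lattice, a family of at most $N$ states, and found further attractors numerically. Exponentially many stable states are known on specially designed networks of cycles [7]. In a related lattice model, Hudson and Ortner [8] assembled stable arrays of dislocations under the hypothesis that a single core is stable. We know of no earlier proof that a closed helicity domain is stable.

Here we prove that domains of any macroscopic shape are stable, simultaneously and in the presence of random frequencies. No hypothesis on the defect cores is needed. The general tools are standard: adding a telescoping term to the energy (a calibration), concentration compactness [9], and elliptic estimates iterated over scales.

Section II defines the model and states the result. Section III treats the one-dimensional problem of a straight wall. Section IV treats corners and assembles the patterns. Section V discusses the consequences and the limitations.

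## II. THE MODEL

Let $v_1,v_2,v_3$ be unit vectors at mutual angles $2\pi/3$, and write sites as $x=(m,n)=mv_1+nv_2$. Both coordinates have period $L$, a multiple of 3, and $N=L^2$. The phases obey

$$\dot\phi_x=\omega_x+K\sum_{y\sim x}\sin(\phi_x-\phi_y),\qquad K>0,\tag{1}$$

with independent standard Gaussian frequencies $\omega_x$, whose sample mean is $\bar\omega$.

On the bond $e=(x,x+v_j)$ put $\nabla_eu=u_{x+v_j}-u_x$, and define the *bond angle* $a_e=\nabla_e\phi-\pi$. Every triangle has one bond in each direction, with $a_1+a_2+a_3\equiv\pi\pmod{2\pi}$. Its *helicity* is the sign of $\sum_j\sin a_j$, which records the cyclic order of its three phases.

Let $H=-\sum_e\cos a_e$, $\Delta=\nabla^*\nabla$ and $J=K^{-1}\nabla\Delta^{-1}(\omega-\bar\omega)$. For any fixed $\phi^0$, the substitution $\phi=\phi^0+\bar\omega t+u$ turns Eq. (1) into the gradient flow of $K\mathcal E$, where

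$$\mathcal E(u)=H(\phi^0+u)-\langle J,\nabla u\rangle .\tag{2}$$

Critical points of $\mathcal E$ are *locked states*: all oscillators run at frequency $\bar\omega$. Stability is understood modulo a common rotation.

The column indices $k_j=2x\cdot v_j$ are $k_1=2m-n$, $k_2=2n-m$ and $k_3=-m-n$. At a site they have a common residue $k$ modulo 3. We call the lines $k_j\in\frac32+3\mathbb Z$ *wall lines*.

An *$\ell$-pattern* is an $L$-periodic planar set $\Omega$ bounded by disjoint polygonal curves with three properties:

- the sides lie on wall lines and meet at angles $2\pi/3$ or $4\pi/3$;
- every side has length at least $\ell$;
- nonconsecutive sides are at least $\ell$ apart.

A state *realizes* $\Omega$ if each triangle farther than a fixed distance $r_1$ from all corners has positive helicity when its center is in $\Omega$, and negative helicity otherwise.

**Theorem.** *There are absolute constants $r_1,C_1,C_2$ such that the following hold for all large $L$, each with probability at least $1-1/N$.*

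*(a) If $K\ge C_2\ln^3N$, every $\ell$-pattern with $\ell\ge C_1\ln^2N$ is realized by a linearly stable locked state.*

*(b) If $K\ge C_2\ln^2N$, there are at least $\exp[N/(C_2\ln^2N)]$ linearly stable locked states with distinct helicity patterns. Their domains are hexagons of a size independent of $N$.*

*For identical frequencies, both conclusions hold for every $K>0$, with Lyapunov stability in place of linear stability.*

Part (a) covers arbitrary shapes. Take a hexagonal tiling of side $2\ell$ with edges perpendicular to the $v_j$. Choose any set of cells at distance at least $\ell$ from the edge of the periodic box, and move each side of their union to the nearest wall line. The result is an $\ell$-pattern.

Our reference configuration for a pattern is

$$\phi^\Omega_x=\begin{cases}2\pi k/3,&x\in\Omega,\\ \pi-2\pi k/3,&x\notin\Omega .\end{cases}\tag{3}$$

## III. RESULTS IN ONE DIMENSION

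### A. Straight walls

We write the angles of a triangle in units of $\pi/3$. The ground states of $H$ consist of the *regular* triangles $\pm(1,1,1)$.

Take $\Omega=\{k_1>3/2\}$. In the columns $k_1=-1,0,\dots,4$, the phases (3) are $5,3,1,4,0,2$ in the same units. Substitution shows that the currents $\sin a_e$ balance at every site. This is the wall of Ref. [3].

All its triangles are regular, except for one straight strip of *wall triangles*, whose angles are permutations of $\pm(0,1,2)$. Consecutive triangles of the strip share a bond of angle $0$ or $\pm2$. The helicity is positive exactly on the triangles centered in $\Omega$.

### B. Linear stability

The bonds of angle $\pm2$ have negative stiffness, but their neighbors compensate. Call a bond field $b$ *closed* if it sums to zero around each triangle.

**Lemma 1.** *Suppose that, near the support of a weight $\zeta\ge0$, the angles $a^0$ are those of ground states and well-separated straight walls. Then for closed $b$,*

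$$\sum_e\zeta_e\cos a^0_e\,b_e^2\ge c_0\sum_e\zeta_eb_e^2-C\sum_e(\operatorname{osc}_e\zeta)\,b_e^2 .\tag{4}$$

*Here $c_0>0$ and $C$ are absolute, and $\operatorname{osc}_e$ is the oscillation within distance 4 of $e$.*

*Proof.* Divide the term $\cos a_e^0\,b_e^2$ equally between the two triangles containing $e$, with one exception: a wall triangle takes the whole term of its bond of angle $\pm1$. If $b=y$ on that bond and $b=z$ on its bond of angle 0, the wall triangle receives

$$\tfrac12y^2+\tfrac12z^2-\tfrac14(y+z)^2=\tfrac14(y-z)^2 .$$

A regular triangle keeps $b_e^2/4$ on at least two bonds, and so controls all three. In particular it controls $y$ for an adjacent wall triangle, whose own share then controls $z$. Multiply each share by $\zeta$ and sum. ∎

## IV. RESULTS IN TWO DIMENSIONS

### A. An energy inequality

A closed domain could still shrink from its corners. To prevent this we add a telescoping term to the energy, so that the two walls at a corner cost nothing and no configuration has negative cost. Angles are in degrees in this subsection.

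Put $\lambda=\sqrt3/2$ and $w(a)=\sin a-\lambda$. Let $f$ be the convex decreasing function

$$f(c)=\tfrac74-8c\quad(c\le0),\qquad f(c)=\tfrac74-c\quad(c\ge0).$$

Define

$$D(a)=\begin{cases}\cos a-\frac14-\frac12\cos(2a-60^\circ),&0\le a\le60^\circ,\\ w(a)^2/f(\cos a),&60^\circ\le a\le120^\circ,\\ 0,&120^\circ\le a\le180^\circ,\end{cases}\tag{5}$$

and $D(-a)=1-D(a)$. On the first interval $D$ decreases from $\frac12$ to 0. On the second, $0\le D\le\frac45w^2<\frac1{50}$.

The function $G(a)=\frac12-D(a)-a/360^\circ$ is odd, continuous and periodic. Its derivative is Lipschitz near multiples of $60^\circ$.

The lattice is tiled by rhombi made of two triangles that share a bond of direction 3. The triangle $T(m,n)$ has vertices $(m,n),(m+1,n),(m+1,n+1)$, and $T'(m,n)$ has vertices $(m,n),(m,n+1),(m+1,n+1)$. Denote their angles by $a$ and $a'$, with $a_3=a_3'$. Set $E(a)=\frac32-\sum_j\cos a_j\ge0$ and

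$$\rho=E(a)+E(a')-G(a_1)-G(a_2)+G(a_1')-\bigl(-G(a_2')\bigr).\tag{6}$$

Each bond of direction 1 or 2 belongs to one $T$ and one $T'$, so the $G$ terms telescope. A finitely supported change of phases therefore changes $\sum\rho$ by exactly twice the change in $H$.

**Lemma 2.** *We have $\rho\ge0$, and $\rho\ge1$ if $a_3=180^\circ$. Moreover, $\rho=0$ exactly when $a\in Z$ and $a'\in-Z$, where in units of $60^\circ$*

$$Z=\{\pm(1,1,1),\ (2,1,0),\ (1,2,0),\ (-2,0,-1),\ (0,-2,-1)\}.$$

*Proof.* If $a_3=180^\circ$, then $a_2=-a_1$ and $a_2'=-a_1'$. The $G$ terms vanish and each $E$ is at least $\frac12$. Otherwise, represent the angles of each triangle in $[-180^\circ,180^\circ]$ with sum $\pm180^\circ$.

Define $\Pi=D$ on $[0,60^\circ]$, $\Pi(a)=1-\cos(a-60^\circ)$ on $[60^\circ,180^\circ]$, and $\Pi(-a)=1-\Pi(a)$. For a triple with sum $+180^\circ$, write $D_j=D(a_j)$ and

$$U=E+D_1+D_2-\Pi(a_3),\qquad V=E-D_1-D_2+\Pi(a_3).$$

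For such a triple, $\Pi(a_3)-D_1-D_2$ equals $G(a_1)+G(a_2)$ minus an odd function of $a_3$. Hence $\rho=U(a)+V(a')$, where for sum $-180^\circ$ we set $U(a)=V(-a)$ and $V(a)=U(-a)$.

The values $G(0)=0$, $G(60^\circ)=\frac13$ and $G(120^\circ)=\frac16$ show that $\rho$ vanishes on the stated set. The rest of the lemma follows from these claims for sum $+180^\circ$, in which we take $a_1\ge a_2$:

- $U\ge0$ and $V\ge0$.
- $U>0$ if $a_3\le-60^\circ$ or $0<a_3<60^\circ$.
- $V>0$ if $a_3\le0$ or $a_3>60^\circ$.
- For $a_3\in\{0,60^\circ\}$, $U$ vanishes only at $(2,1,0)$ and $(1,1,1)$, and $V$ only at $(2,0,1)$ and $(1,1,1)$.

If some angle equals $-b\le-60^\circ$, then $E\ge\frac52-2\cos b\ge\frac32$, while $|D_1+D_2-\Pi(a_3)|<\frac32$. So assume that all angles exceed $-60^\circ$.

*Case 1: $a_2,a_3\le60^\circ$.* For $0\le b\le a\le60^\circ$ we have the identities

$$E(180^\circ-a+b,a,-b)-D(-b)+D(a)=\cos(a-b)\,[1-\cos(a+b-60^\circ)],\tag{7}$$

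$$E(120^\circ-b,60^\circ,b)=1-\cos(60^\circ-b)=D(b)+w(120^\circ-b)^2.\tag{8}$$

Let $S(a,b)=E(180^\circ-a-b,a,b)-D(b)+D(a)$. At fixed $a+b$, its derivative with respect to $(a-b)/2$ is

$$-2\sin b+2\sin(a+b-60^\circ)\cos(a-b)\le0 .$$

So $S$ is smallest at $b=0$ or at $a=60^\circ$, where Eq. (7) or Eq. (8) evaluates it. In particular $S\ge0$.

For either sign of $a_2$ and $a_3$, these facts give $|D_2-D_3|+D_1\le E$. Thus $U,V\ge0$. If $a_2,a_3\ge0$, equality occurs only at $(1,1,1)$, $(2,1,0)$ and $(2,0,1)$. If $a_2<0$, then $U>0$, and Eq. (7) gives $V>0$ at $a_3=60^\circ$. If $a_3<0$, then $V>0$. This proves the claims in this case.

*Case 2: $a_3<60^\circ<a_2$.* We show that $U$ and $V$ are both positive. Note that

$$E=\tfrac32-\cos a_3-2\sin(a_3/2)\cos\tfrac{a_1-a_2}2 .\tag{9}$$

If $a_3\le0$, then $V>0$ because $D_3\ge\frac12$. If $a_3<0$, then $E$ exceeds its value at $a_2=60^\circ$, which is at least $D_3$ by Eq. (7). If $a_3=0$, then $U=D_1+D_2>0$.

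Now let $a_3=b>0$. For $0\le\epsilon\le60^\circ$, Eq. (8) and $w(60^\circ+\epsilon)\le\frac12\sin\epsilon$ give

$$D(60^\circ+\epsilon)\le\tfrac12(1-\cos\epsilon)\le D(60^\circ-\epsilon).$$

Since $1-\cos\epsilon$ is superadditive on this interval, $D_1+D_2\le D_3$. Hence $V\ge E>0$.

For $U$, first suppose $b\ge30^\circ$. Put $y=\sin(b/2)$ and $\xi=30^\circ-b/2$, so that $w(120^\circ-b)=2y\sin\xi$. Equations (8) and (9) give

$$E-D_3\ge2y(1-\cos\xi)\,[2y(1+\cos\xi)-1]>0,$$

because $2\sin15^\circ(1+\cos15^\circ)>1$.

If $b<30^\circ$, put $\tau=\tan(b/2)$ and $\gamma=\sin(30^\circ-b)$. Write $w_i=w(a_i)$ and $c_i=\cos a_i$. Using $c_1+c_2=\tau(\sin a_1+\sin a_2)$, we obtain

$$U=\sum_{i=1,2}\Big(\frac{w_i^2}{f(c_i)}-\tau w_i\Big)+\tau^2\big(\tfrac34+2\gamma+\gamma^2\big).$$

The sum is at least $-\tau^2[f(c_1)+f(c_2)]/4$. Since $c_i\le\frac12$ and $c_1+c_2\ge\frac12-\gamma$, convexity and monotonicity give

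$$f(c_1)+f(c_2)\le f(\tfrac12)+f(-\gamma)=3+8\gamma .$$

Thus $U\ge\tau^2\gamma^2>0$.

*Case 3: $a_3=60^\circ+\theta$ with $\theta>0$.* Put $s=(a_1+a_2)/2\in[0,60^\circ)$ and $A(a)=D(a)-\cos a$. Then

$$U=A(a_1)+A(a_2)-2A(s).$$

On $[0,60^\circ]$, $A$ is convex and its slope runs from $-\lambda$ to $\lambda$. On $[-60^\circ,0]$ its slope is $A'(-b)=-2\sin b+\sin(2b-60^\circ)\le-\lambda$. On $[60^\circ,120^\circ]$ it lies above $-\cos a$, whose slope is at least $\lambda$. So the tangent at $s$ lies below $A$ on $[-60^\circ,120^\circ]$, and $U\ge0$ if $a_1\le120^\circ$. If $a_1>120^\circ$, then $D_2>\frac12>\Pi(a_3)$ and $U>0$.

It remains to prove $V>0$. There are three subcases.

(i) Suppose $0\le a_2\le a_1\le60^\circ$. Then $\Pi(a_3)=2D(s)+E(s,s,a_3)>2D_1$, so $V>S(a_1,a_2)\ge0$.

(ii) Suppose $a_2\ge0$ and $a_1=a\in(60^\circ,120^\circ)$. Write $w=w(a)$, $c=\cos a$, $f=f(c)$ and $\sigma=\sin\theta$. Equation (8) yields

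$$V+w^2/f=w(a+\theta)^2-w\sigma+(\tfrac32-c)(1-\cos\theta).$$

We use $w(a+\theta)=w+c\sigma-(1-\cos\theta)\sin a$ and the three bounds

$$1-\cos\theta\ge\tfrac12\sigma^2,\qquad \sigma\sin a\le\tfrac34,\qquad 4w\sin a\le\frac{1-4c^2}{1+\lambda}\le\tfrac59(1-4c^2).$$

The second holds because $\theta\le120^\circ-a$. With $c_+=\max(c,0)$, they give

$$V\ge(1-1/f)w^2-(1-2c)w\sigma+\tfrac14Q\sigma^2,\qquad Q=\tfrac{22}9-2c-3c_++\tfrac{56}9c^2 .$$

This quadratic form is positive definite if $Q(f-1)-(1-2c)^2f>0$. That quantity equals

$$\tfrac1{12}+\tfrac{|c|}{18}(109-330|c|+320c^2)\quad(c\le0),\qquad \tfrac1{12}+\tfrac c{36}(65-48c-80c^2)\quad(c\ge0).$$

Both expressions are positive for $|c|\le\frac12$.

(iii) Suppose $a_2=-b<0$. At fixed $a_1$,

$$\partial V/\partial b=\sqrt3\sin(\theta+30^\circ)+\sin(2b-60^\circ)>0 .$$

Decrease $b$ until $b=0$ or $\theta=0$. This reaches a case already treated, so $V>0$. ∎

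### B. Pinning of a corner

We return to radians and work on the infinite lattice. Let $\phi^0$ be the configuration (3) for the wedge $\{k_1>3/2,\ k_2<3/2\}$.

Every corner of a pattern is an image of this one. The maps needed are rotations by multiples of $\pi/3$, translations preserving $k$, and $\phi\mapsto\pm\phi+\text{const}$. All of them preserve $H$.

The wedge differs from one straight wall only on $\{k_1,k_2\ge2\}$, and from the other only on $\{k_1,k_2\le1\}$. The only rhombus meeting both sets is the one at $(1,1)$, where $a=(2,2,-1)$, $a'=(-1,-1,-1)$ and $\rho=1$. All other rhombi have $\rho=0$.

The currents always balance at sites with $k=0$. Comparison with the two walls shows that they balance at all other sites except $(1,1)$ and $(2,2)$. Replacing the nonzero current between these two sites by zero gives a divergence-free field, which we call $I^0$.

For finitely supported $u$, let $X(u)=\sum\rho(\phi^0+u)$ and $X_*=\inf X$. Since $X(0)=1$ and $\phi^0$ is not a critical point,

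$$0\le X_*<1.\tag{10}$$

**Lemma 3.** *For every sufficiently small $\delta>0$ there are $\eta>0$ and $r_0$ with the following property. If $X(u)\le X_*+\eta$, then $\nabla_eu$ is within $\delta$ of $2\pi\mathbb Z$ on every bond that avoids the disk of radius $r_0$ around the corner. The same holds, with $X_*=0$ and no exceptional disk, if $\phi^0$ is a ground state or the wall of Sec. III.*

*Proof.* Call a rhombus *good* if its angles are within $\delta$ of the zero set in Lemma 2, and *bad* otherwise. By compactness, bad rhombi have $\rho\ge\kappa$ for some $\kappa=\kappa(\delta)>0$. On good rhombi, round the angles to multiples of $\pi/3$.

*Step 1: walls are straight away from bad rhombi.* Say that a rounded wall triangle has type $j$ if $|a_j|=2$, where $j=1$ or 2. The list $Z$ determines its neighbors across its bonds of angle $0$ and $\pm2$, except that it seems to allow a change of type across a bond with $a_3=0$.

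Suppose that $T(0,0)=(1,2,0)$ and $T'(0,0)=(-2,-1,0)$. The first forces $T'(1,0)=(0,2,1)$, and then $T(1,1)=(0,-2,-1)$. The second forces $T(0,1)=(-2,0,-1)$, and then $T'(1,1)=(2,0,1)$. These disagree about $a_3$ in the rhombus $(1,1)$. Inversion of the lattice excludes the other mismatch.

So wall triangles form straight strips, which can end only within a bounded distance of a bad rhombus. A strip of type $j$ runs along a line $k_j=\text{const}$. The helicity changes only across strips, and it is positive on the side toward $v_1-v_2$. We orient all strips toward increasing $m+n$.

For a ground state or a straight wall, $X(u)<\kappa$ leaves no bad rhombi. The rounded configuration is then fixed by its behavior at infinity. This proves the last sentence of the lemma.

*Step 2: any isolated corner costs at least $X_*$.* Let $\psi$ be a configuration whose rhombi are good outside some disk. Suppose that its only strips there are an incoming one along $k_1=\alpha$ and an outgoing one along $k_2=\beta$. We claim that $\sum\rho(\psi)\ge X_*$, and may assume that the sum is finite.

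Outside the disk write the angles as $a^0+b$, with $a^0$ rounded, $b$ closed and $|b|\le\delta$. Both $\rho$ and its first derivative vanish at $a^0$, so only second-order Taylor remainders contribute. The remainders of $G$ cancel between adjacent rhombi, up to the variation of the weight. Hence

$$\sum\zeta\rho\ge\sum\zeta\cos a^0\,b^2-C\sum(\delta\zeta+\operatorname{osc}\zeta)\,b^2 .$$

Take $\zeta=e^{-|x|/R}$ times a fixed cutoff that removes a large disk. Apply Lemma 1 and let $R\to\infty$. For small $\delta$ this gives $\sum b^2<\infty$.

A nonzero circulation of $b$ around the disk would make $\sum b^2$ diverge logarithmically. So the circulation vanishes, and $a^0$ comes from a single-valued phase outside the disk. That phase is $\gamma_\pm\pm2\pi k/3$ in the two domains.

The two columns adjacent to a wall are in antiphase. The first wall therefore gives $\gamma_--\gamma_+\equiv4\pi\alpha/3-\pi$, and the second gives the same relation with $\beta$. As $\alpha-\beta$ is an integer, it is a multiple of 3.

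After a lattice translation, then, $\psi=\phi^0+u$ with $\nabla u\in\ell^2$. Subtract from $u$ its mean on a distant annulus $R\le|x|\le2R$, and cut it off there. By the Poincaré inequality and the bound $\rho\le Cb^2$, the resulting finitely supported functions have $X\to\sum\rho(\psi)$ as $R\to\infty$. This proves the claim.

*Step 3: compactness.* If the lemma fails, there is a sequence with $X(u_i)\to X_*$ that violates its conclusion at distances tending to infinity. The number of bad rhombi is bounded. Along a subsequence, they form groups of bounded diameter whose mutual distances diverge.

The helicity returns to its initial value around any group, so as many strips begin at the group as end there. A strip joining two different groups increases $m+n$ by a diverging amount, so there are no directed cycles. Exactly one strip comes from infinity and one leaves.

Consequently the long strips form a single path, which starts with type 1 and ends with type 2. At some group it turns from type 1 to type 2. Center the configurations at that group and pass to a pointwise limit, which satisfies the hypotheses of Step 2.

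If there were any other group, Fatou's lemma would give $X_*\ge X_*+\kappa$. So there is just one group, and its two strips are the arms of $\phi^0$. The group thus stays at a bounded distance from the corner, and outside a fixed disk the rounded angles are those of $\phi^0$. This is a contradiction. ∎

By Lemma 2 and Eq. (10), there is also a $\delta_1\in(0,1)$ such that, after decreasing $\eta$,

$$X(u)\le X_*+\eta\ \Longrightarrow\ \operatorname{dist}(a_3,\pi+2\pi\mathbb Z)\ge2\delta_1\ \text{ on all bonds of direction 3}.\tag{11}$$

This will prevent phase slips at a corner.

### C. Phase ordering

We now place many corners on the periodic lattice. The difficulty is that the distortions they create are long-ranged.

**Proposition.** *There are $c,\ell_0>0$ with the following property. Let $\Omega$ be an $\ell_0$-pattern and let $\ell_0\le p\le L$. Suppose that every disk of radius $p$ contains at most nine corners, and a length of $\partial\Omega$ at most $(cp/\ln L)^2-1$. If $\max|J|\le c/p$, then $\mathcal E$ has a local minimum that realizes $\Omega$.*

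*Proof.* Take $\phi^0=\phi^\Omega$, with angles $a^0$. We minimize a penalized energy and show that the penalty is inactive.

*Step 1: the penalty.* Fix a small $\delta$, and apply Lemma 3 with $\delta/2$. We may assume $r_0\ge10$, $\eta<\delta_1^2$ and Eq. (11). The *core* of a corner consists of the bonds meeting its disk of radius $r_0$.

Choose a finitely supported $u_*$ with $X(u_*)\le X_*+\eta/2$. Outside the core, $\nabla u_*$ reduced modulo $2\pi$ is closed and has no circulation. By adding multiples of $2\pi$ to $u_*$, we may therefore assume that $|\nabla u_*|\le\delta/2$ there.

Assign an interval $\mathcal I_e$ to each bond:

- Outside the cores, $\mathcal I_e=[-\delta,\delta]$.
- On a core bond of direction 3, $\mathcal I_e$ is the component of $\{t:\operatorname{dist}(a_e^0+t,\pi+2\pi\mathbb Z)\ge\delta_1\}$ that contains $\nabla_eu_*$.
- On the other core bonds, $\mathcal I_e=[-B,B]$.

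These choices are carried to each corner by symmetry. A core bond can be translated out of the core in $O(r_0)$ steps along $v_3$. So we can fix $B$ such that the first two constraints imply that $|\nabla_eu|<B$ throughout the core.

Let $P_e(t)=\Lambda\operatorname{dist}(t,\mathcal I_e)^2$, with $\Lambda$ a large absolute constant. Let $u$ minimize

$$\mathcal F(u)=\mathcal E(u)+\sum_eP_e(\nabla_eu).$$

A minimizer exists because $\mathcal F$ is coercive modulo constants. From here on, constants may depend on $\delta,r_0,B,\Lambda$, but not on $c,\ell_0,p,L$ or $\Omega$.

Put $t_e=\nabla_eu$ and $F_e=\sin(a_e^0+t_e)+P_e'(t_e)-I_e^0$. Here $I^0$ is the current of $\phi^0$, corrected at each corner as in Sec. IV B. Stationarity reads

$$\nabla^*(F-J)=0.\tag{12}$$

Outside the cores,

$$|F_e|\le C|t_e|,\qquad F_et_e\ge(\cos a_e^0-\delta)\,t_e^2 .$$

The lower bound follows from Taylor's formula for $|t_e|\le2\delta$, and from the penalty otherwise. In the cores, $|F_e|\le C(1+|t_e|)$ and $F_et_e\ge\Lambda t_e^2-C$.

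Lemma 1 fails only on a bounded number of bonds at each corner, with an absolute error coefficient. The core term $\Lambda t_e^2$ absorbs this error.

*Step 2: the distortions do not accumulate.* For $r\ge p$, let

$$\mu(r)^2=\max_x\,r^{-2}\sum_{|e-x|\le r}t_e^2 .$$

Testing Eq. (12) against $u$ and using Lemma 1 gives $\mu(r)\le C/p$ for $r\ge L$.

For $p\le r\le L$, test instead against $\zeta(u-\bar u)$. Here $\zeta$ is a cutoff between radii $r$ and $2r$, and $\bar u$ is the mean of $u$ on the concentric disk of radius $3r$. Let $r\nu$ be the largest root mean square of $u-\bar u$ on such a disk. Writing $\mu=\mu(r)$, we obtain

$$\mu^2\le C\big[(\mu+p^{-1})\nu+\mu/p+p^{-2}+\mu^2/r\big].$$

For large $\ell_0$ this implies

$$\mu\le C(\nu+1/p).\tag{13}$$

To bound $\nu$, put $g=F-t/2$. Equation (12) becomes

$$\nabla u=2J-2\nabla\Delta^{-1}\nabla^*g .$$

We have $|g_e|\le Ct_e^2$ away from walls and cores, because $\cos a_e^0=\frac12$ there. On walls $|g_e|\le C|t_e|$, and in cores $|g_e|\le C(1+|t_e|)$.

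By hypothesis, wall bonds have density at most $C(c/\ln L)^2$ in disks of radius at least $p$, and core bonds have density at most $C/p^2$. By the Cauchy–Schwarz inequality, the mean of $|g|$ on any disk of radius at least $r$ is at most

$$C\big(\mu^2+c\mu/\ln L+p^{-2}\big).\tag{14}$$

Smooth $u$ by setting $u_s=e^{-s\Delta}u$, with $s=(\epsilon r)^2\ge1$. Summing gradients along paths shows that $u-u_s$ has root mean square at most $C\epsilon r\mu$ on each disk of radius $3r$.

Second differences of the planar heat kernel obey the standard bound $Cs^{-2}e^{-|x|/(C\sqrt s)}$. It follows by shifting the Fourier contour by $s^{-1/2}$. Periodize this bound for $s\le L^2$, use the spectral gap for $s>L^2$, and integrate in time. The kernel of $\nabla\Delta^{-1}\nabla^*e^{-s\Delta}$ is then bounded by $C(\sqrt s+|x|)^{-2}$.

Summing over dyadic shells and using Eq. (14), we get

$$\nu\le C\epsilon\mu+C\max|\nabla u_s|\le C\epsilon\mu+C/p+C_\epsilon\big(\mu^2\ln L+c\mu+p^{-2}\ln L\big).$$

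The hypotheses imply $p\ge\ln L/c$. Choose first $\epsilon$ and then $c$ small. Equation (13) gives

$$\mu(r)\le C_3\big(\mu(r)^2\ln L+1/p\big).\tag{15}$$

We take $C_3$ large enough that $\mu(r)\le C_3/p$ for $r\ge L$.

Now descend through the scales $r=2^ip$. If $\mu(2r)\le2C_3/p$, then $\mu(r)\le2\mu(2r)\le4C_3/p$. When $16C_3^2c\le1$, Eq. (15) improves this to $\mu(r)\le2C_3/p$. By induction,

$$\sum_{|e-x|\le p}t_e^2\le M=4C_3^2\quad\text{for every }x.\tag{16}$$

*Step 3: the penalty is inactive.* Fix a bond $e$. If it is within $\sqrt{\ell_0}$ of a corner, consider disks centered at that corner with radii between $2\sqrt{\ell_0}$ and $\ell_0/4$. Otherwise, consider disks centered at $e$ with radii between $\ell_0^{1/4}$ and $\sqrt{\ell_0}/4$. In the second case the disks meet at most one side of the pattern, and we set $u_*=0$ and $X_*=0$.

By Eq. (16), some dyadic annulus in this range carries $\sum t^2\le CM/\ln\ell_0$. Let $\bar u$ be the mean of $u$ on it. Let $\zeta$ be a cutoff that falls from 1 to 0 within the annulus, and put $z=\zeta(u-\bar u)$. Up to a symmetry, $z$ is a finitely supported perturbation of one of the configurations in Lemma 3.

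Compare $u$ with $u-z+u_*$. For large $\ell_0$, the support of $u_*$ lies inside the annulus. The gradients of $z$ and $u-z$ overlap only in the annulus, where the Poincaré inequality bounds their squared norms by $CM/\ln\ell_0$.

The bond energies have Lipschitz derivatives, so this overlap contributes $O(M/\ln\ell_0)$. The frequency term contributes at most $C\ell_0\max|J|\le Cc$. Since $u_*$ incurs no penalty, minimality of $u$ gives

$$\tfrac12X(z)+\sum_{e'}P_{e'}(\nabla_{e'}z)\le\tfrac12X(u_*)+C\Big(\frac M{\ln\ell_0}+c\Big)\le\tfrac12(X_*+\eta)$$

for large $\ell_0$ and small $c$.

Thus $X(z)\le X_*+\eta$. Because $X(z)\ge X_*$, the total penalty of $z$ is also at most $\eta/2$. Outside the core, Lemma 3 puts $\nabla z$ within $\delta/2$ of $2\pi\mathbb Z$, and the small penalty forces $|\nabla z|\le\delta/2$. On core bonds of direction 3, Eq. (11) and the small penalty put $\nabla z$ in the interior of its interval. The choice of $B$ handles the other core bonds.

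Since $\nabla_eu=\nabla_ez$ and $e$ was arbitrary, every $\nabla_eu$ lies in the interior of $\mathcal I_e$. So $\mathcal F=\mathcal E$ near $u$, and $u$ is a local minimum of $\mathcal E$.

Finally, $|\sum_j\sin a_j^0|\ge\sqrt3$ on regular and wall triangles. A change of at most $\delta$ in each angle does not alter their helicity. Hence $u$ realizes $\Omega$, with $r_1=r_0+1$. ∎

### D. Frequency entrainment

We can now prove the Theorem. Each $KJ_e$ is a centered Gaussian whose variance is at most

$$N^{-1}\sum_{q\ne0}\hat\Delta(q)^{-1}\le C\ln L,$$

where $\hat\Delta(q)$ are the eigenvalues of $\Delta$. A union bound over the $3N$ bonds gives $\max|J|\le C\ln L/K$ with probability at least $1-1/N$. This event does not depend on the pattern.

For part (a), take $p=C_1\ln^2N$. In a $p$-pattern the corners are at least $p$ apart. A disk of radius $p$ therefore contains at most nine of them, and a boundary length at most $Cp$. The Proposition applies once $C_1$, and then $C_2$, is large.

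For part (b), fix a hexagon $\{|k_j|<3h+\frac32,\ j=1,2,3\}$, with $h$ an integer and sides longer than $\ell_0+10r_1$. Take $p=C\ln L$ with $C$ large. There is room for a constant times $N/p^2$ translates, centered at sites with $k=0$ and at least $4p$ apart. Every subset of these hexagons satisfies the hypotheses of the Proposition, and different subsets give different helicity patterns.

To obtain linear stability, note that $\operatorname{grad}H$ is a smooth map from phases modulo rotation to zero-sum vectors. Both spaces have dimension $N-1$. By Sard's theorem, $(\omega-\bar\omega)/K$ is almost surely a regular value. Every local minimum then has a positive definite Hessian on zero-sum vectors, and is linearly stable.

For identical frequencies $J=0$, so the Proposition applies at every $K>0$. Local minima of a real analytic function are Lyapunov stable under its gradient flow [10]. This completes the proof. ∎

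## V. DISCUSSION

The frozen domains seen in Ref. [1] have rigorous counterparts at all large sizes, and their shapes can be chosen freely. In particular, the helicity order parameter of stable states takes values that become dense in $[0,1]$ as $N\to\infty$. A hexagonal domain of fixed size can persist forever in an arbitrarily large system.

The proof also separates freezing from disorder. The domains are held by the lattice: straight walls are stable by Lemma 1, and corners are trapped by Lemma 3. Strong coupling is needed only to keep the currents generated by the random frequencies too small to release them.

Both estimates in the Theorem are optimal up to powers of $\ln N$ in $K$ and in the logarithm of the number of states. A locked state requires $|\omega_x-\bar\omega|\le6K$ at every site, so $K$ must grow at least like $\sqrt{\ln N}$. The entrainment threshold near $K=3.5$ in Ref. [1] is therefore specific to the size simulated; logarithmic growth was argued for the square lattice in Ref. [11]. For the count, the locking conditions are $2(N-1)$ quadratic equations in sines and cosines. By Bézout's theorem they have at most $4^{N-1}$ nondegenerate solutions.

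Three questions remain open. The constants come partly from compactness and are not explicit, so the Theorem makes no claim about $L=64$. We have not shown that the number of frozen states is exponential in $N$ itself. Finally, each linearly stable state attracts a set of initial phases of positive probability, but we have not shown that a typical random initial condition ends in a state with many domains.
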